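\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\qpf}[1]{\langle\!\langle #1]]}
\newcommand{\FF}{\mathbb F}
\newcommand{\bb}{\mathfrak b}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Witt kernels for field extensions of degree greater than four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Sivatski and of Hoffmann and Sobiech, the Witt kernel $W_q(E/F)$ of a quartic extension is generated by Pfister forms of dimension at most $8$. In characteristic $2$, we determine $W_q(E/F)$ for every finite exponent one extension $E$ of a separable quadratic extension of $F$, by generators of dimension at most $\frac12[E:F]^2$. We then show that no theorem of this kind holds in general. For every even $n\geq 1228$, in characteristic $2$ as well as in characteristic $0$, there is a separable extension of degree $n$ whose Witt kernel is not generated by forms of bounded dimension, even if all Pfister forms in the kernel are added.
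\end{abstract}

\keywords{quadratic form, Witt kernel, Pfister form, inseparable extension, Cartier operator}
\subjclass[2020]{Primary 11E04; Secondary 11E81, 12F15}

\maketitle

\section{Introduction}

The Witt kernel $W_q(E/F)$ of a field extension consists of the classes of nonsingular quadratic forms over $F$ that become hyperbolic over $E$. It is zero in odd degree and classical in degree $2$. In degree $4$ it was determined by Sivatski \cite{si} in characteristic not $2$ and by Hoffmann and Sobiech \cite{hs} in characteristic $2$. In both cases the answer is a list of Pfister forms of dimension at most $8$. The aim of this paper is to find out how far such a description extends to higher degree. Earlier results are recalled in \S 3.

The hardest case in \cite{hs} is that of an inseparable quadratic extension of a separable quadratic extension $L/F$. Theorem \ref{positive} treats all finite extensions $E/L$ with $E^2\subset L$. It gives generators for $W_q(E/F)$ of dimension at most $\frac12[E:F]^2$, whose coefficients are the solutions of finitely many linear equations. We do not assume that $E$ is the compositum of $L$ with a purely inseparable extension of $F$.

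One would like to have such a theorem for all finite extensions. It should provide generators whose dimension is bounded in terms of the degree or, failing that, generators that are Pfister forms. Our main result, Theorem \ref{main}, shows that this is impossible. For every even $n\geq 1228$ there is a single separable extension of degree $n$ whose Witt kernel is not generated by its Pfister forms together with its forms of dimension at most $D$, however large $D$ is. Such extensions exist in characteristic $2$ and in characteristic $0$. This settles the question of bounded generation in all but finitely many degrees. The even degrees from $6$ to $1226$ remain undecided.

Both proofs take place in the ring $F\otimes_{F^2}F$, which we describe in \S 2. Theorem \ref{positive} is proved in \S 4. In \S 5 we study linear systems over this ring that involve the Cartier operator, and we show that a system of size $2^s$ can be simulated by one of size $22s+3$. Iteration yields systems of a fixed size whose essential solutions are arbitrarily large. In \S 6 we translate these systems into Witt kernels.

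\section{Notation and basic facts}

Our general reference is \cite{ekm}. We write $WF$ for the Witt ring of symmetric bilinear forms and $W_qF$ for the $WF$-module of classes of nonsingular quadratic forms of even dimension. In characteristic $2$, the form $ax^2+xy+by^2$ is denoted by $[a,b]$, and $\qpf{a_1,\ldots,a_n,c}$ is the Pfister form $\qf{1,a_1}_b\otimes\cdots\otimes\qf{1,a_n}_b\otimes[1,c]$. The following fact holds in any characteristic.

\begin{prop}[{\cite[Cor.~23.6 and \S 24]{ekm}}]\label{quad}
Let $L/F$ be a separable quadratic extension with norm form $N$, and let $\phi\in W_q(L/F)$ be anisotropic. Then $\phi\cong\bb\otimes N$ for a diagonal bilinear form $\bb$. If $\phi$ is similar to a Pfister form, then $\bb$ can be chosen similar to a bilinear Pfister form.
\end{prop}

Let now $F$ have characteristic $2$. Consider the commutative ring
$$P_F=F\otimes_{F^2}F$$
as an $F$-algebra through the left factor. Let $\xi\mapsto\bar\xi$ be the switch of the factors and put $\partial\xi=\xi+\bar\xi$. The kernel $Z_F$ of $\partial$ is a subring, and the image $B_F$ of $\partial$ is an ideal of $Z_F$. We call their elements \emph{closed} and \emph{exact}, respectively.

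Given a basis $(s_i)$ of $F$ over $F^2$, a tensor $\zeta=\sum c_{ij}^2\,s_i\otimes s_j$ is closed iff $(c_{ij})$ is symmetric, and exact iff $(c_{ij})$ is alternating. For closed $\zeta$ put $C\zeta=\sum c_{ii}\otimes s_i$. Then
$$C(c^2a\otimes a)=c\otimes a\qquad(a,c\in F),$$
and the tensors $c^2a\otimes a$ generate $Z_F$ additively. So the \emph{Cartier operator} $C:Z_F\to P_F$ is independent of the basis and commutes with field extensions. It is a surjective ring homomorphism with kernel $B_F$, and $C(c^2\zeta)=c\,C\zeta$.

For $a\in F^*$ put
$$\qf a=a^{-1}\otimes a,\qquad e_a=1+\qf a .$$
These tensors are closed and fixed by $C$. We have $\qf{ab}=\qf a\qf b$, $\qf a^2=1$ and $e_a^2=0$. The \emph{support} of $\xi\in P_F$ is the smallest $F^2$-subspace $U\subset F$ with $\xi\in F\otimes U$. For a field $K$ with $F^2\subset K\subset F$, let $I_K$ be the kernel of $P_F\to F\otimes_KF$.

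\begin{lemma}\label{rules}
Let $a,a_1,\ldots,a_m\in F^*$ and $\xi\in P_F$.
\begin{enumerate}
\item[(i)] $\partial(a\xi)=a\,\partial\xi+ae_a\bar\xi$. In particular $\partial a=ae_a$, and if $\xi$ is closed, then $a\xi$ is closed iff $e_a\xi=0$.
\item[(ii)] If $w=a_1^{n_1}\cdots a_m^{n_m}$ with some $n_i$ odd, then $we_{a_1}\cdots e_{a_m}$ is exact.
\item[(iii)] Let $U$ be the support of $\xi$. If $e_a\xi=0$, then $aU=U$. If $\xi$ is closed, then $C\xi\in F\otimes U$.
\item[(iv)] If $K=F^2(A)$ with $A\subset F^*$, then $I_K$ is generated by the $e_a$, $a\in A$. It is the kernel of $P_F\to P_{K^{1/2}}$.
\item[(v)] If $\xi\neq0$ and $F'$ is separable algebraic over a rational function field $F(u_1,\ldots,u_m)$, then $e_{u_1}\cdots e_{u_m}\xi\neq0$ in $P_{F'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from $1\otimes a=a\qf a$.

(ii) If, say, $n_1$ is odd, then $e_w\equiv e_{a_1}$ modulo $(e_{a_2},\ldots,e_{a_m})$. So the tensor in question equals $(\partial w)e_{a_2}\cdots e_{a_m}$.

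(iii) The equation $e_a\xi=0$ means $(1\otimes a)\xi=a\xi$; now compare supports. A closed $\xi$ lies in $U\otimes U$, and one computes $C\xi$ in a basis extending a basis of $U$.

(iv) The ideal $I_K$ is generated by the $\partial a$, $a\in A$, and $F\otimes_KF$ embeds into $K^{1/2}\otimes_KK^{1/2}=P_{K^{1/2}}$.

(v) The products of distinct $e_t$, with $t$ in a $2$-basis of $F$, form an $F$-basis of $P_F$. A $2$-basis of $F$ together with the $u_i$ is a $2$-basis of $F'$.
\end{proof}

The link with quadratic forms is the following presentation of $W_qF$.

\begin{theo}[Kato \cite{ka}, Arason \cite{ar1}]\label{present}
The rule $a\otimes b\mapsto[a,b]$ defines a surjective homomorphism $P_F\to W_qF$, $\xi\mapsto[\xi]$, with kernel $(1+C)Z_F$.
\end{theo}

In \cite{ar1} the kernel is given as the group generated by the tensors $a\otimes(ac^2+c)$. This is the image of $(1+C)Z_F$ under the switch, and $(1+C)Z_F$ is stable under the switch because it contains $B_F$. Note that $[\qf a\xi]=\qf a_b\otimes[\xi]$ and $[c\qf a]=\qf a_b\otimes[1,c]$.

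We also need a version of Kato's lemma \cite{ka} on logarithmic differential forms. For tensors it has a short proof.

\begin{lemma}\label{kato}
Let $F^2\subset K\subset F$ be a field, and let $\zeta\in Z_F$ satisfy $\zeta+C\zeta\in I_K$. Then $\zeta\equiv\sum_i\qf{a_i}\bmod I_K$ for suitable $a_i\in F^*$.
\end{lemma}

\begin{proof}
The image $\zeta'$ of $\zeta$ in $F\otimes_KF\subset P_{K^{1/2}}$ is closed and fixed by $C$. If it is alternating, then $\zeta'=C\zeta'=0$. Otherwise it can be diagonalized: $\zeta'=\sum k_ia_i\otimes a_i$ with $k_i\in K^*$ and $K$-linearly independent $a_i\in F$. Comparison with $C\zeta'=\sum\sqrt{k_i}\otimes a_i$ gives $k_ia_i=\sqrt{k_i}$. Hence $k_i=a_i^{-2}$ and $\zeta'=\sum\qf{a_i}$.
\end{proof}

\section{Earlier results on Witt kernels of finite extensions}

In characteristic not $2$, Sivatski \cite{si} showed that the Witt kernel of a quartic extension is generated by $1$-fold and $2$-fold Pfister forms. For a triquadratic extension, the norm forms of the quadratic subfields need not generate the kernel, by Elman, Lam, Tignol and Wadsworth \cite{eltw}. The result for simple quartic extensions in characteristic $2$ reads as follows.

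\begin{theo}[Hoffmann--Sobiech \cite{hs}]\label{HS}
Let $E/F$ be a simple extension in characteristic $2$ with minimal polynomial $T^4+aT^3+bT^2+cT+d$, normalized so that $b=0\neq a$ if $E/F$ is separable. Put $f_C(T)=T^3+bT^2+acT+a^2d+c^2$. Then $W_q(E/F)$ is generated by the forms $[1,g]$ with $\wp^{-1}(g)\in E$, the forms $\qpf{g,h}$ with $\sqrt g\in E$, the forms $\qpf{f_C(e),d/e^2}$ with $ef_C(e)\neq0$ and, if $a=c=0\neq b$, the forms $\qpf{b,d,h}$.
\end{theo}

Graded versions for cyclic and dihedral quartic extensions are due to Aravire and Jacob \cite{aj}. In higher degree, the basic result concerns exponent one.

\begin{theo}[Laghribi \cite{la}, Aravire--Laghribi \cite{al}, Hoffmann \cite{ho}]\label{expone}
If $E^2\subset F\subset E$, then $W_q(E/F)=\sum_{c\in E^{*2}}\qf{1,c}_b\otimes W_qF$. In other words, $W_q(E/F)=[I_{E^2}]$.
\end{theo}

The compositum of such an extension with a separable quadratic extension is treated in \cite{al} and \cite{ho}; for further composita see Aravire, Laghribi and O'Ryan \cite{alo}. The kernel of an arbitrary purely inseparable extension was computed by Sobiech \cite{so} and, independently, by Aravire, Laghribi and O'Ryan. It is generated by $2$-fold Pfister forms. For extensions that are not composita of a separable and a purely inseparable extension, we know of no earlier determination of the kernel that goes beyond Theorem \ref{HS}.

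\section{Witt kernels in separability degree two}

In this section $F$ has characteristic $2$, and $L=F(\theta)$ with $\theta^2+\theta=a\in F$ is a separable quadratic extension with nontrivial automorphism $\sigma$. Let $E/L$ be a finite extension with $E^2\subset L$. Let $M\subset L$ be the compositum of $E^2$ and $\sigma(E^2)$, and put $K=M\cap F$. By Galois descent $M=L^2\otimes_{F^2}K$, so that
$$n:=[K:F^2]=[M:L^2]\leq[E:L]^2 .$$
Fix a basis $b_1,\ldots,b_n$ of $K$ over $F^2$.

\begin{theo}\label{positive}
The $WF$-module $W_q(E/F)$ is generated by
\begin{enumerate}
\item[(a)] $[1,a]$;
\item[(b)] $[hc_1,b_1]\perp\ldots\perp[hc_n,b_n]$, where $h\in F$ and the $c_i\in K$ are such that $\sum c_i\otimes b_i$ is zero in $E\otimes_{E^2}E$;
\item[(c)] $[c_1,b_1]\perp\ldots\perp[c_n,b_n]$, where the $c_i\in K$ are such that $\sum c_i\otimes b_i$ is alternating in $E\otimes_{E^2}E$.
\end{enumerate}
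In particular, it is generated by forms of dimension at most $\frac12[E:F]^2$.
\end{theo}

\begin{remark}
(i) The conditions in (b) and (c) are $F^2$-linear equations on the finite-dimensional space $K^n$.

(ii) Suppose that $E$ is the compositum of $L$ with an exponent one extension of $F$. Then $K\subset E^2$, and both conditions read $\sum c_ib_i=0$. We recover the formula $W_q(E/F)=WF\otimes[1,a]+[I_K]$ of \cite{al}.

(iii) For quartic $E/F$ the bound is $8$, as in Theorem \ref{HS}. If the minimal polynomial is $T^4+bT^2+d$ with $2$-independent $b,d$, then $K=F^2(b,d)$. The tensors in (b) are then the elements of $Ke_be_d$, and they yield the forms $\qpf{b,d,h}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{positive}]
The listed forms are hyperbolic over $E$ by Theorem \ref{present}.

We have $P_L=P_F\oplus\theta^2P_F$, and likewise for $Z_L$ and $B_L$. The trace $\Tr=1+\sigma$ commutes with $C$ and maps $\xi_0+\theta^2\xi_1$ to $\xi_1$. Let $I=I_{E^2}\subset P_L$, which is the kernel of $P_L\to P_E$. By Lemma \ref{rules}(iv), $I+\sigma I=I_K\oplus\theta^2I_K$, and therefore $\Tr(I)=I_K$. Moreover $I\subset C(Z_L\cap I)$, because $I$ is generated by tensors $e_c$ and $C$ is onto.

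Let $\xi\in P_F$ with $[\xi]\in W_q(E/F)$. Theorem \ref{expone} for $E/L$ and Theorem \ref{present} give
$$\xi+\nu=\zeta+C\zeta\qquad\text{with }\nu\in I,\ \zeta\in Z_L .$$
Taking traces, we get $(1+C)\Tr\zeta=\Tr\nu\in I_K$. By Lemma \ref{kato}, $\Tr\zeta=\omega+\gamma$, where $\omega$ is a sum of tensors $\qf c$ and $\gamma\in Z_F\cap I_K$. Since $C\gamma=\gamma+\Tr\nu\in I_K$, there is $\rho\in Z_L\cap I$ with $\Tr(C\rho)=C\gamma$. Replace $\zeta$ by $\zeta+\rho$ and $\nu$ by $\nu+\rho+C\rho$. This replaces $\gamma$ by $\gamma+\Tr\rho$, so we may assume that $\gamma$ is exact.

Write $\zeta=\zeta_0+\theta^2(\omega+\gamma)$ with $\zeta_0\in Z_F$. Then $C\zeta=C\zeta_0+\theta\omega$, and hence
$$\xi':=\xi+\zeta_0+C\zeta_0+a\omega=\nu+\theta^2\gamma .$$
Thus $\xi'\in P_F$ becomes exact over $E$, and $[\xi]+[\xi']=[a\omega]\in WF\otimes[1,a]$.

It remains to decompose $[\xi']$. Let $(t_j)$ be a totally ordered basis of $F$ over $K$. After changing $\xi'$ by an exact tensor, we have
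$$\xi'=\sum_{j\leq l}(t_j\otimes t_l)\,\xi_{jl}\qquad\text{with }\xi_{jl}\in K\otimes_{F^2}K .$$
As $L=L^2\otimes_{F^2}F$, the $t_j$ are linearly independent over $M$. Extend them to a basis of $E$ over $M$, so that $P_E=\bigoplus(t_j\otimes t_l)(M\otimes_{E^2}M)$. In an exact tensor, the $(j,l)$-component is the switch of the $(l,j)$-component, and the diagonal components are exact. So over $E$ the tensors $\xi_{jl}$ with $j<l$ vanish and the $\xi_{jj}$ are exact. Finally $t_j\otimes t_l=t_jt_l\qf{t_l}$. Hence the summands with $j<l$ give scalar multiples of forms of type (b), and those with $j=l$ give scalar multiples of forms of type (c).
\end{proof}

\section{Linear systems with Cartier operator}

Let $F$ have characteristic $2$. A \emph{system} over $F$ is a finite list of equations
\begin{equation}\label{system}
\sum_j\bigl(p_{lj}\,\eta_j+p'_{lj}\,C\eta_j\bigr)=0\qquad(p_{lj},p'_{lj}\in F)
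\end{equation}
in finitely many unknowns $\eta_j$, one of which is distinguished and denoted by $\eta_*$. A \emph{solution} over an extension $K$ of $F$ is a family of \emph{closed} tensors $\eta_j\in Z_K$ satisfying \eqref{system}. The condition that a linear combination of unknowns be closed can thus be imposed at the cost of one more unknown and one more equation.

We call a system \emph{$r$-rigid} if there is a $2$-independent family in $F$, consisting of $g_1,\ldots,g_r$ and a finite set $H$, such that the following holds for $\pi=\prod_{h\in H}e_h$.
\begin{enumerate}
\item[(R1)] Every solution over any extension satisfies $e_{g_i}\pi\eta_*=0$ for $1\leq i\leq r$.
\item[(R2)] Some solution over $F$ satisfies $\pi\eta_*\neq0$.
\end{enumerate}
We call it \emph{strongly $r$-rigid} if in addition the following holds.
\begin{enumerate}
\item[(R3)] If all entries of a solution over an extension $K$ lie in one $K$-line of $P_K$, then $\pi\eta_*=0$.
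\end{enumerate}
For example, the $r$ equations $\eta_i=g_i\eta_*$ form an $r$-rigid system over $\FF_2(g_1,\ldots,g_r)$. Here $H=\emptyset$, property (R1) is Lemma \ref{rules}(i), and $\eta_*=e_{g_1}\cdots e_{g_r}$ gives (R2).

To shrink a system, we will store all its unknowns in a single tensor and all its coefficients in two polynomials, in the manner of Kronecker substitution. The following device will be used to read the unknowns back. For $a,x\in F^*$, an \emph{$(a,x)$-bridge} is a pair $(\alpha,\alpha')$ such that the five tensors
$$\alpha,\qquad\alpha',\qquad a\alpha,\qquad x\alpha',\qquad ax(\alpha+\alpha')$$
are closed. It costs five unknowns and three equations.

\begin{lemma}\label{bridge}
Every $(a,x)$-bridge satisfies $e_a\alpha=0$ and $e_a\alpha'=e_x\alpha$. For closed $\rho$, the pair $(e_a\rho,e_x\rho)$ is an $(a,x)$-bridge.
\end{lemma}

\begin{proof}
We have $\qf ae_{ax}=e_a+e_x$. By Lemma \ref{rules}(i), closed tensors $\alpha,\alpha'$ therefore form a bridge iff $e_a\alpha=e_x\alpha'=(e_a+e_x)(\alpha+\alpha')=0$. Both assertions follow.
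\end{proof}

\begin{prop}\label{compress}
Let $s\geq1$, and let $S$ be an $r$-rigid system over $F$ with at most $2^s$ unknowns and at most $2^s$ equations. Then there is a strongly $r$-rigid system with $22s+3$ unknowns and $15s+3$ equations over a rational function field in $4s$ variables over $F$.
\end{prop}

\begin{proof}
Adding dummy unknowns and trivial equations, we index the unknowns of $S$ by $\mu\in\{0,1\}^s$, with $\eta_*=\eta_0$, and its equations by $l\in\{0,1\}^s$. Let $a_i,b_i,x_i,y_i$ ($1\leq i\leq s$) be variables and let $F'$ be the field they generate over $F$. Put
$$\theta_\mu=\prod_{\mu_i=0}e_{a_i}\prod_{\mu_i=1}e_{b_i},\qquad
\theta^*_\mu=\prod_{\mu_i=0}e_{b_i}\prod_{\mu_i=1}e_{a_i},$$
$$\Theta=\prod_ie_{a_i}e_{b_i},\qquad X=\prod_ie_{x_i},\qquad Y=\prod_ie_{y_i}.$$
Then $\theta^*_\mu\theta_\mu=\Theta$, and $\theta^*_\mu\theta_\nu=0$ for $\mu\neq\nu$.

\medskip
\emph{Chains.} A \emph{chain} starting at a closed tensor $\xi=\xi_0$ consists of $(a_i,x_i)$-bridges $(\alpha_i,\alpha_i')$ and $(b_i,x_i)$-bridges $(\beta_i,\beta_i')$, $1\leq i\leq s$, subject to
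$$\alpha_i+\beta_i=\xi_{i-1},\qquad\text{where }\xi_i\text{ stands for }\alpha'_i+x_i\beta'_i .$$
We call $\hat\xi=\xi_s$ its end. A chain costs $10s$ unknowns and $7s$ equations. By Lemma \ref{bridge},
$$e_{a_i}e_{b_i}\xi_i=e_{x_i}(e_{b_i}\alpha_i+x_ie_{a_i}\beta_i)=e_{x_i}(e_{b_i}+x_ie_{a_i})\xi_{i-1}.$$
So every chain, over any extension of $F'$, satisfies
\begin{equation}\label{chain1}
\Theta\hat\xi=X\sum_\mu x^\mu\theta^*_\mu\xi .
\end{equation}
Conversely, suppose that $\xi_{i-1}=e_{a_i}\rho+e_{b_i}\rho'$ with closed $\rho,\rho'$. The bridges $(e_{a_i}\rho,e_{x_i}\rho)$ and $(e_{b_i}\rho',e_{x_i}\rho')$ then give $\xi_i=e_{x_i}\rho+x_ie_{x_i}\rho'$, and both $e_{x_i}$ and $x_ie_{x_i}$ are closed. By induction, for any closed tensors $\rho_\mu$ there is a chain with
\begin{equation}\label{chain2}
\xi=\sum_\mu\theta_\mu\rho_\mu,\qquad\hat\xi=X\sum_\mu x^\mu\rho_\mu .
\end{equation}

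\medskip
\emph{The new system.} Put
$$\lambda=\sum_{l,\mu}p_{l\mu}^2\,x^{-\mu}y^{-l},\qquad\lambda'=\sum_{l,\mu}(p'_{l\mu})^2\,x^{-\mu}y^{-l}.$$
The system $S'$ has unknowns $\eta,\zeta,\gamma$, a chain starting at $\eta$, a chain starting at $\zeta$, and unknowns $\sigma_1,\ldots,\sigma_s$ for which each $y_i\sigma_i$ is required to be closed. Its remaining equations are
\begin{equation}\label{new}
C\zeta=\eta,\qquad C\gamma=0,\qquad\lambda\hat\zeta+\lambda'\hat\eta=\gamma+\sum_iC\sigma_i .
\end{equation}
This makes $3+20s+2s$ unknowns and $14s+s+3$ equations. We distinguish $\eta$, keep the $g_i$, and add all $b_i,x_i,y_i$ to $H$. The new product is $\pi'=\pi XY\theta_0^*$.

\medskip
\emph{Proof of} (R1). Take a solution of $S'$. Since $e_{y_i}\sigma_i=0$, we have $YC\sigma_i=0$. Fix $l$ and multiply the last equation in \eqref{new} by the closed tensor $y^lY\Theta$. The right side becomes exact, because $\gamma$ is exact. By \eqref{chain1} the left side becomes
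$$\sum_{k,\mu,\nu}x^{\mu-\nu}y^{l-k}XY\theta^*_\mu\bigl(p_{k\nu}^2\zeta+(p'_{k\nu})^2\eta\bigr).$$
By Lemma \ref{rules}(ii), the terms with $(k,\nu)\neq(l,\mu)$ are exact. The others are closed, and applying $C$ gives
$$\sum_\mu XY\theta^*_\mu\bigl(p_{l\mu}\eta+p'_{l\mu}C\eta\bigr)=0 .$$
So the closed tensors $\eta_\mu=XY\theta^*_\mu\eta$ solve $S$. As $\pi'\eta=\pi\eta_0$, property (R1) for $S'$ follows from (R1) for $S$.

\medskip
\emph{Proof of} (R2). Let $(\eta_\mu)$ solve $S$ over $F$ with $\pi\eta_0\neq0$, and choose $\zeta_\mu\in Z_F$ with $C\zeta_\mu=\eta_\mu$. Put $\eta=\sum\theta_\mu\eta_\mu$ and $\zeta=\sum\theta_\mu\zeta_\mu$, and take the chains \eqref{chain2}. Then $C\zeta=\eta$ and $\lambda\hat\zeta+\lambda'\hat\eta=\sum_ly^{-l}\gamma_l$, where
$$\gamma_l=\sum_{\mu,\nu}x^{\mu-\nu}X\bigl(p_{l\nu}^2\zeta_\mu+(p'_{l\nu})^2\eta_\mu\bigr).$$
By Lemma \ref{rules}(ii), $\gamma_l$ is closed and $C\gamma_l=X\sum_\mu(p_{l\mu}\eta_\mu+p'_{l\mu}C\eta_\mu)=0$. Hence $\gamma_l$ is exact. By Lemma \ref{rules}(i) and (iv), $y^{-l}\gamma_l$ is exact modulo the ideal $(e_{y_1},\ldots,e_{y_s})$. We can therefore write
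$$\lambda\hat\zeta+\lambda'\hat\eta=\gamma+\sum_ie_{y_i}C\tau_i$$
with exact $\gamma$ and closed $\tau_i$. With $\sigma_i=e_{y_i}\tau_i$ we obtain a solution of $S'$ over $F'$. It satisfies $\pi'\eta=XY\Theta\,\pi\eta_0$, which is nonzero by Lemma \ref{rules}(v).

\medskip
\emph{Proof of} (R3). Suppose that all entries of a solution lie in one line, and consider the chain starting at $\eta=\alpha_1+\beta_1$. If $\alpha_1\neq0$, then $\alpha_1'$ is a scalar multiple of $\alpha_1$, so that $e_{x_1}\alpha_1=e_{a_1}\alpha_1'=0$ by Lemma \ref{bridge}. Thus $e_{x_1}\alpha_1=0$ in any case, and likewise $e_{x_1}\beta_1=0$. Hence $\pi'\eta=0$.
\end{proof}

\begin{coro}\label{bounded}
For every $r\geq1$ there is a strongly $r$-rigid system with $179$ unknowns and $123$ equations over a finitely generated extension of $\FF_2$.
\end{coro}

\begin{proof}
Start with the example above. Since $22s+3\leq2^{s-1}$ for $s\geq9$, repeated use of Proposition \ref{compress} gives an $r$-rigid system with at most $2^8$ unknowns and at most $2^8$ equations. Apply the proposition once more with $s=8$.
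\end{proof}

\section{Witt kernels of extensions of large degree}

We come to the main result.

\begin{theo}\label{main}
Let $n\geq1228$ be even, and let $k_0$ be $\FF_2$ or $\mathbb Q$. There exist a field $F\supset k_0$ and a separable field extension $E/F$ of degree $n$ with the following property. For no integer $D$ is the $WF$-module $W_q(E/F)$ generated by the Pfister forms in $W_q(E/F)$ together with the forms of dimension at most $D$ in $W_q(E/F)$.
\end{theo}

\begin{remark}
(i) In particular, for these $n$ there is no bound, depending only on $n$, on the dimension of the forms needed to generate the Witt kernel. For odd $n$ the kernel is zero, and for $n=2,4$ the number $8$ is such a bound.

(ii) We make no claim that $1228$ is optimal. We do not know whether a bound exists for $n=6$.
\end{remark}

We first work with products of fields. Let $f\in K[T]$ be a product of distinct monic irreducible polynomials $f_i$. Let $W_q(f)\subset W_qK$ be the intersection of the Witt kernels of the fields $K[T]/(f_i)$. Call a form in $W_q(f)$ \emph{$r$-small} if it has dimension less than $2^{r+1}$ or is similar to a Pfister form. The $r$-small forms are stable under scaling, so the subgroup $G_r(f)$ they generate is a $WK$-submodule. The anisotropic part of an $r$-small form is $r$-small.

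We say that $(f,q)$ is an \emph{$r$-example} if some $f_i$ is separable of degree $2$ and $q$ is a form of trivial discriminant (Arf invariant) in $W_q(f)\setminus G_r(f)$.

\subsection{Laurent series}
Let $k$ have characteristic $2$ with $[k:k^2]<\infty$, and let $K=k((t))$. Let $P_K^0$ be the $k[[t]]$-span of the tensors $\qf a$, $a\in K^*$. The next lemma belongs to Arason's theory of the Witt group of a discretely valued field \cite{ar2}. We give a direct proof.

\begin{lemma}\label{laurent}
Let $\xi\in P_k$ and $m\geq1$ satisfy $[t^{-m}\xi]\in[P^0_K]$. Then $\xi$ is closed, and $\xi=0$ if $m$ is odd.
\end{lemma}

\begin{proof}
Let $v$ be the $t$-adic valuation. Let $(s_i)$ be the basis of $K$ over $K^2$ consisting of the elements $c$ and $ct$, where $c$ runs through a basis of $k$ over $k^2$. Then $v(\sum c_i^2s_i)=\min v(c_i^2s_i)$. For $\zeta=\sum c_{ij}^2\,s_i\otimes s_j=\sum z_j\qf{s_j}$ put
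$$v(\zeta)=\min_{i,j}v(c_{ij}^2s_is_j)=\min_jv(z_j).$$
We have $v(a\zeta)=v(a)+v(\zeta)$ and $v(\bar\zeta)=v(\zeta)$, and $v(C\zeta)\geq\frac12v(\zeta)$ for closed $\zeta$. From $\qf a=a^{-2}(a\otimes a)$ we get $v(\qf a)=0$, so $v\geq0$ on $P^0_K$. The nonzero elements of $P_k\oplus\qf tP_k$ have value $0$.

Assume $\xi\neq0$. By Theorem \ref{present}, $t^{-m}\xi+\rho=\zeta+C\zeta$ with $v(\rho)\geq0$ and $\zeta$ closed. This forces $v(\zeta)=-m<v(C\zeta)$. So $t^{-m}\xi$ differs from a closed tensor by one of value greater than $-m$. Therefore
$$\partial(t^{-m}\xi)=t^{-m}\bigl(\xi+\qf t^m\bar\xi\bigr)$$
has value greater than $-m$, and hence $\xi+\qf t^m\bar\xi=0$. This gives $\xi=\bar\xi$ for even $m$ and a contradiction for odd $m$.
\end{proof}

\subsection{Products of quadratic and quartic extensions}
We now encode a whole solution of a system in one tensor fixed by $C$. A similar phenomenon is the ubiquity of permawound groups found by Rosengarten \cite{ro}.

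\begin{prop}\label{product}
For every even $n\geq1228$ and every $r\geq1$ there is an $r$-example $(f,q)$ with $\deg f=n$ over a field of characteristic $2$.
\end{prop}

\begin{proof}
Let $S$ be the system of Corollary \ref{bounded}, written as in \eqref{system} and defined over $F_0$. None of its equations is trivial. Let $k$ be the separable closure of a rational function field $F_0(u_1,\ldots,u_8,z)$, and put $A=\{u_1,\ldots,u_8,z\}$. Assign to the $179$ unknowns $\eta_j$ distinct square-free monomials $w_j\neq1$ in $u_1,\ldots,u_8$. Let $\Lambda$ be the list of the following $179+123$ elements of $k^*$:
$$z^2w_j,\qquad\lambda_l=\sum_j\bigl(p_{lj}^4w_j^2+(p'_{lj})^4w_j\bigr).$$
Over $K=k((t))$ consider the simple extensions
$$K(\wp^{-1}(t^{-1})),\qquad K(\sqrt b)\quad(b\in A),\qquad K(\sqrt[4]{\lambda t})\quad(\lambda\in\Lambda).$$
Their degrees add up to $2+2\cdot9+4\cdot302=1228$. Repeat the first extension until the sum is $n$. As $K$ is infinite, these fields have generators with distinct minimal polynomials. Let $f$ be the product of these polynomials.

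Call $\omega\in Z_k$ \emph{admissible} if $C\omega=\omega$, if $e_b\omega=0$ for all $b\in A$, and if for all $\lambda\in\Lambda$ the tensor $\lambda\omega$ is closed and $C(\lambda\omega)$ is exact.

\medskip
\emph{Step 1. If $\omega$ is admissible, then the $\eta_j=C(w_j\omega)$ solve $S$ over $k$.}

We have $e_{w_j}\omega=0$, so $w_j\omega$ is closed and $\eta_j$ is defined. Also $e_z\eta_j=C(w_je_z\omega)=0$, hence $e_z\bar\eta_j=0$. Since $z\eta_j=C(z^2w_j\omega)$ is exact, Lemma \ref{rules}(i) shows that $\eta_j$ is closed. Finally,
\begin{equation}\label{twice}
C(\lambda_l\omega)=\sum_j\bigl(p_{lj}^2w_j\omega+(p'_{lj})^2\eta_j\bigr),
\end{equation}
and a second application of $C$ gives the $l$-th equation of $S$.

\medskip
\emph{Step 2. There is an admissible $\omega_0$ with $\pi C(w_*\omega_0)\neq0$, and $q=[t^{-1}\omega_0]$ lies in $W_q(f)$.}

Take a solution $(\eta_j^0)$ as in (R2), and closed $\zeta_j$ with $C\zeta_j=\eta^0_j$. The map $1+C:Z_k\to P_k$ is onto, because $c\otimes a=(1+C)(x^2a\otimes a)$ whenever $ax^2+x=c$. Choose $\zeta\in Z_k$ with $\zeta+C\zeta=\sum w_j^{-1}\zeta_j$. With $\varepsilon=\prod_{b\in A}e_b$ put
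$$\omega_0=\varepsilon\Bigl(\zeta+\sum_jw_j^{-1}\zeta_j\Bigr)=\varepsilon\,C\zeta .$$
By Lemma \ref{rules}(ii), $\omega_0\in\varepsilon\zeta+B_k$ and $w_j\omega_0\in\varepsilon\zeta_j+B_k$. Hence these tensors are closed, with $C\omega_0=\omega_0$ and $C(w_j\omega_0)=\varepsilon\eta_j^0$. It follows that $\lambda\omega_0$ is closed for all $\lambda\in\Lambda$. The tensor $C(z^2w_j\omega_0)=z\varepsilon\eta_j^0$ is exact. By \eqref{twice}, $C(\lambda_l\omega_0)$ is closed and is mapped to zero by $C$. So $\omega_0$ is admissible, and $\pi C(w_*\omega_0)=\varepsilon\pi\eta^0_*\neq0$ by Lemma \ref{rules}(v).

Over the first extension we have $t^{-1}=x^2+x$, so $t^{-1}\omega_0=(1+C)(x^2\omega_0)$. Over $K(\sqrt b)$ we have $\omega_0=0$. Over $K(\tau)$ with $\tau^4=\lambda t$ we have
$$[t^{-1}\omega_0]=[\tau^{-4}\lambda\omega_0]=[\tau^{-2}C(\lambda\omega_0)]=0 .$$
Thus $q\in W_q(f)$. Its Arf invariant is trivial, since $q$ is split by a purely inseparable extension.

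\medskip
\emph{Step 3. For every $r$-small $\phi\in W_q(f)$ there is an admissible $\omega$ with $\phi\in[t^{-1}\omega]+[P_K^0]$ and $\pi C(w_*\omega)=0$.}

We may assume that $\phi$ is anisotropic. By Proposition \ref{quad}, $\phi\cong\bb\otimes[1,t^{-1}]$ with $\bb=\qf{a_1,\ldots,a_m}_b$, where either $m<2^r$ or $\bb$ is a scaled Pfister form. Now $t$ is a similarity factor of $[1,t^{-1}]$. So we may assume that the $a_i$, and in the second case the scalar and the slots, are units of $k[[t]]$. Put $\omega=\sum\qf{a_i(0)}\in Z_k$. For a nonconstant unit $a=a(0)(1+ct)$, the identity $\partial(1+ct)=\partial(ct)$ gives
$$t^{-1}\bigl(\qf a+\qf{a(0)}\bigr)=\frac c{1+ct}\qf{a(0)}e_{ct}\in P^0_K .$$
Hence $\phi\in[t^{-1}\omega]+[P^0_K]$.

Clearly $C\omega=\omega$. As $\phi$ is hyperbolic over $k(\sqrt b)((t))$, Lemma \ref{laurent} shows that $\omega$ vanishes over $k(\sqrt b)$. So $\omega\in e_bP_k$ by Lemma \ref{rules}(iv), and $e_b\omega=0$. Over $K(\tau)=k((\tau))$ with $\tau^4=\lambda t$ we get $[\tau^{-4}\lambda\omega]\in[P^0_{K(\tau)}]$. Apply Lemma \ref{laurent} with the exponents $4,2,1$ in turn, using $[\tau^{-2i}\xi]=[\tau^{-i}C\xi]$ for closed $\xi$. We find that $\lambda\omega$ and $C(\lambda\omega)$ are closed and that $C(C(\lambda\omega))=0$. Thus $\omega$ is admissible. Let $(\eta_j)$ be the solution given by Step 1.

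Suppose first that $m<2^r$, and let $U$ be the $k^2$-span of the $a_i(0)$. By Lemma \ref{rules}(iii), $\eta_*\in k\otimes U$. So the support $U'$ of $\pi\eta_*$ lies in $k^2(H)U$, which has dimension less than $2^r$ over $k^2(H)$. But $\pi\eta_*$ is annihilated by all $e_h$, $h\in H$, and by all $e_{g_i}$, in view of (R1). By Lemma \ref{rules}(iii), $U'$ is a vector space over $k^2(H,g_1,\ldots,g_r)$. This field has degree $2^r$ over $k^2(H)$, so $U'=0$ and $\pi\eta_*=0$.

Suppose next that $\bb$ is a scaled Pfister form. Then $\omega=\qf ce_{c_1}\cdots e_{c_d}$ with $c,c_i\in k^*$, and we may assume $\omega\neq0$. By Lemma \ref{rules}(iii), the support of $\omega$ is $c\,k^2(c_1,\ldots,c_d)$, and it is stable under each $w_j$. Hence
$$w_j=\sum_{\nu\in\{0,1\}^d}x_{j\nu}^2\,c_1^{\nu_1}\cdots c_d^{\nu_d}\qquad\text{with }x_{j\nu}\in k .$$
Lemma \ref{rules}(ii) gives $\eta_j=x_{j0}\,\omega$ for all $j$, and (R3) yields $\pi\eta_*=0$.

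\medskip
\emph{Step 4. We have $q\notin G_r(f)$.}

Assume that $q$ is a sum of $r$-small forms $\phi_1,\ldots,\phi_d\in W_q(f)$, with associated tensors $\omega_1,\ldots,\omega_d$ as in Step 3. Then $[t^{-1}(\omega_0+\cdots+\omega_d)]\in[P^0_K]$. Lemma \ref{laurent} gives $\omega_0=\omega_1+\cdots+\omega_d$. Hence $\pi C(w_*\omega_0)=0$, contrary to Step 2.
\end{proof}

\subsection{Passing to a separable field extension}
The separable quadratic factor allows us to deform $r$-examples, also into characteristic $0$.

\begin{lemma}\label{lift}
Let $R$ be a complete discrete valuation ring with residue field $K$ and fraction field $K'$. Let $(f,q)$ be an $r$-example over $K$, let $f'\in R[T]$ be a monic lift of $f$, and let $q'$ be a form over $R$ lifting $q$. Then $(f',q')$ is an $r$-example over $K'$.
\end{lemma}

\begin{proof}
Let $s$ be a uniformizer. We use two standard consequences of Hensel's lemma for nonsingular forms over $R$. First, a form with hyperbolic reduction is hyperbolic. Second, if $\psi_1\perp s\psi_2$ is hyperbolic over $K'$, then the reduction $\bar\psi_1$ is hyperbolic. For the latter, split off hyperbolic planes until both reductions are anisotropic; the remaining form is then anisotropic over $K'$.

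The factorization of $f$ lifts to $f'=\prod f_i'$. Each $R_i=R[T]/(f'_i)$ is a complete discrete valuation ring with uniformizer $s$ and residue field $K[T]/(f_i)$. So $q'\in W_q(f')$. The discriminant algebra of $q'$ is \'etale over $R$ with split reduction, hence split. One of the $R_i$ is \'etale of rank $2$ over $R$; let $N$ be its norm form.

Let $\phi\in W_q(f')$ be $r$-small and anisotropic. By Proposition \ref{quad},
$$\phi\cong(\bb_1\otimes N)\perp s(\bb_2\otimes N),$$
where $\bb_1,\bb_2$ are diagonal with unit entries. If $\phi$ is similar to a Pfister form, we can take $\bb_1\perp s\bb_2$ to be a scaled Pfister form in which at most one slot is not a unit. Then $\bb_1$ is zero or is a unit multiple of a Pfister form with unit slots. In all cases $\bar\bb_1\otimes\bar N$ lies in $W_q(f)$, by the second fact applied to the $R_i$, and it is $r$-small.

If $q'$ were a sum of such forms $\phi$, the second fact would show that $q$ is the sum of the corresponding forms $\bar\bb_1\otimes\bar N$. This contradicts $q\notin G_r(f)$.
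\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For every $r$ there is an $r$-example of degree $n$ with a separable polynomial over some extension of $k_0$. Indeed, lift the example of Proposition \ref{product} by Lemma \ref{lift}, taking $R=K[[s]]$ if $k_0=\FF_2$ and a Cohen ring of $K$ if $k_0=\mathbb Q$. The monic lifts of $f$ are Zariski dense, so one of them is separable. We now construct one generic extension that specializes to all these examples.

Let $U$ be the $k_0$-variety of separable monic polynomials of degree $n$, and let $\widetilde U\to U$ be the finite \'etale cover given by a root. For $m\geq2$, let $V_m$ be the variety parametrizing the forms
$$a_1[1,b_1]\perp\ldots\perp a_m[1,b_m]\qquad\text{with }a_i\neq0,\ \textstyle\sum b_i=0$$
if $k_0=\FF_2$, and the forms $\qf{a_1,\ldots,a_{2m}}$ with $\prod a_i=(-1)^m$ if $k_0=\mathbb Q$. Every $2m$-dimensional nonsingular form of trivial discriminant over an extension of $k_0$ is isometric to a member of this family.

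Let $Y_m\to V_m$ be the scheme of totally isotropic subspaces of dimension $m-1$. It is smooth with geometrically integral fibres. Let $X_m\to U\times V_m$ be the Weil restriction of $\widetilde U\times Y_m$ along $\widetilde U\times V_m\to U\times V_m$. Its geometric fibres are products of $n$ fibres of $Y_m$. Therefore $X_m\to U$ is smooth with geometrically integral fibres. A pair $(f,q)\in(U\times V_m)(K)$ lifts to $X_m(K)$ iff $q\in W_q(f)$, because a form of trivial discriminant and Witt index at least $m-1$ is hyperbolic. Taking $q$ hyperbolic, we see that $X_m(K)\to U(K)$ is onto for every field $K\supset k_0$.

Let $F_d$ be the function field of the smooth geometrically integral variety
$$T_d=X_2\times_U\cdots\times_UX_d,$$
and put $F=\bigcup_dF_d$. The field $k_0(U)$ is algebraically closed in $F$, so the generic polynomial $\mathbf f$ stays irreducible over $F$. Thus $E=F[T]/(\mathbf f)$ is a separable field extension of degree $n$. The generic member $\mathbf q_m$ of $V_m$ lies in $W_q(E/F)$.

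Given $D$, choose $r$ with $2^{r+1}>D$ and an $r$-example $(f,q)$ over a field $K\supset k_0$ with $f\in U(K)$. After adding a hyperbolic plane if necessary, we have $q\in V_m(K)$ for some $m\geq2$. We claim that $\mathbf q_m\notin G_r(\mathbf f)$ over $F$, which proves the theorem.

Otherwise we have $\mathbf q_m\in G_r(\mathbf f)$ already over some $F_d$ with $d\geq m$. The pair $(f,q)$ lifts to a $K$-point of $T_d$. The completed local ring of $T_d\times_{k_0}K$ at this smooth point is a power series ring $K[[s_1,\ldots,s_e]]$. This gives an embedding
$$F_d\hookrightarrow K'=K((s_1))\cdots((s_e))$$
under which $\mathbf f$ and $\mathbf q_m$ are defined over $K[[s_1,\ldots,s_e]]$ and reduce to $f$ and $q$. By $e$ applications of Lemma \ref{lift}, $(\mathbf f,\mathbf q_m)$ is an $r$-example over $K'$. But the relation $\mathbf q_m\in G_r(\mathbf f)$ persists from $F_d$ to $K'$, a contradiction.
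\end{proof}

\end{document}
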